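\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ark}{\overline{\rk}}

\title{The Additive Gap between Immediate and Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In i.i.d.\ one-to-one random markets with truthful reports, Immediate Acceptance (IA) and Deferred Acceptance (DA) are known to have expected average ranks $(1+o(1))\log n$. How far apart are they? We show that IA's expected average rank is
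$H_n-\kappa+(\log n)^2/(4n)+O(\log n/n)$, where $H_n$ is the harmonic number and $\kappa=\sum_{k\ge1}2/(k^3+k)=1.3437\ldots$.
For every $n\ge3$ and every priority profile, IA's advantage over DA lies between a positive absolute constant and $\kappa$, and $\kappa$ is best possible. Moreover, IA's rank sum is stochastically smaller than DA's for any number of students and any quotas. In balanced markets with a common quota, we find the additive constant for each fixed quota and prove first-order equivalence with no bound on the quota.
\end{abstract}

\section{Introduction}

A school district that uses Immediate Acceptance (IA, the Boston mechanism) instead of student-proposing Deferred Acceptance (DA) gives up strategy-proofness and stability \citep{gale1962,as2003}. In return, it hopes to place students at schools they like better. To judge this trade, one needs to know how much better.

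The standard benchmark has $n$ students with independent uniformly random preferences over $n$ single-seat schools. There, DA's expected average rank is at most $H_n=\sum_{j\le n}1/j$ \citep{wilson1972}, and it is asymptotic to $\log n$ whatever the priorities \citep{knuth1976,knoblauch2007}. \citet{ortega2026} recently proved that IA's expected average rank is also asymptotic to $\log n$. The difference between the mechanisms is therefore $o(\log n)$. This leaves open whether the difference vanishes, stays bounded or diverges, and whether it always favours IA.

We answer these questions. IA's expected average rank is
\[
\log n-0.7665\ldots+o(1),
\]
with an explicit constant and an error of known size. For all $n\ge3$ and all priorities, IA's advantage over DA is positive and smaller than $\kappa=1.3437\ldots$ ranks. No sequence of priority profiles makes it tend to zero, and with independent random priorities it tends to $\kappa$.

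The constant has a simple source. Under both mechanisms, applications continue until every school has received one. If students forgot where they had applied, this would take $nH_n$ applications on average, as in the coupon-collector problem. A mechanism saves applications only because students do not repeat themselves, and the saving is large only when a student has already tried a positive fraction of all schools. IA leaves the search for the last few vacancies to the students who have been rejected most often. We measure the resulting saving with a potential function that can be computed in closed form.

The comparison with DA needs a second idea, because DA can send a student back into the market after she has been accepted. We rearrange the applications made in a run of DA into a run of IA, moving some to later rounds and discarding the surplus. The rearrangement looks into the future, so it is not obvious that it produces the law of IA. However, once a candidate outcome is fixed, the rearrangement can be carried out online. This bounds the probability of every outcome by its probability under IA, and two distributions ordered in this way must coincide. Finally, we use strategy-proofness to show that DA cannot come arbitrarily close to IA's saving.

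The Appendix treats $m$ schools with $q$ seats each. For fixed $q$, IA's saving is $\kappa/q+o(1)$ ranks per student. As $q$ grows, the gap between the mechanisms tends to zero uniformly in $m$.

\paragraph{Positioning in the Literature}
We build directly on \citet{ortega2026}. Our Theorem~\ref{thm:main} sharpens his Theorem~1, our Theorems~\ref{thm:dominance} and~\ref{thm:gap} sharpen his Corollary~1, and Section~\ref{sec:extensions} sharpens his results on skips and on common quotas. We use his device of revealing IA's applications one at a time and, in the Appendix, the amnesiac draws that he adapts from \citet{wilson1972} and \citet{knuth1976}. The description of an IA round as an occupancy problem appears in \citet{pw2023}, who find the limiting share of students at each fixed rank.

Our potential function was suggested by the pure death process that leaves state $j$ at rate $j^2$. \citet{ads2024} use this process to study greedy matching with exponential edge costs.

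Other comparisons favourable to IA include those of \citet{fn2016} and \citet{akyol2022}, who study welfare under incomplete information, and that of \citet{ms2014}, who compare rank distributions profile by profile. For DA itself, \citet{knuth1976,knuth1996} conjectured that a common priority order minimizes the expected rank sum. We neither prove nor use this conjecture, but we note below what it would add.

\section{Model and Main Results}
\label{sec:model}

There are $n$ students and $m$ schools. School $s$ has $q_s\ge1$ seats and a strict priority order $\triangleright_s$. The profile $\triangleright$ is fixed but otherwise unrestricted. Students rank all schools, independently and uniformly at random, and report truthfully. The \emph{one-to-one market} has $m=n$ and $q_s=1$ for all $s$.

In round $k=1,\ldots,m$ of IA, each unmatched student applies to her $k$-th choice, and each school irrevocably fills its remaining seats from that round's applicants in priority order. Under DA, students also apply down their lists, but a school holds the $q_s$ highest-priority students who have applied so far and rejects the others. DA's outcome does not depend on the order in which applications are processed \citep{mw1971}.

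Let $\rk_i^A$ be the position in student $i$'s list of the school she receives under mechanism $A$, with $\rk_i^A=m+1$ if she is unassigned. Write
\[
T^A=\sum_i\rk_i^A,\qquad
\ark^A=\frac{T^A}{n},\qquad
T^A(k)=\sum_i\min\{\rk_i^A,k\}.
\]
Finally, let $\gamma$ be Euler's constant and define
\[
\kappa=\sum_{k\ge1}\frac{2}{k(k^2+1)}=1.3437\ldots.
\]

\begin{theorem}\label{thm:main}
In the one-to-one market, $\E[\ark^{\IA}]$ does not depend on priorities, exceeds $H_n-\kappa$ for every $n$, and satisfies
\[
\E[\ark^{\IA}]=H_n-\kappa+\frac{(\log n)^2}{4n}+O\!\left(\frac{\log n}{n}\right).
\]
In particular, $\E[\ark^{\IA}]-\log n\to\gamma-\kappa=-0.7665\ldots$.
\end{theorem}

At $n=10{,}000$ we have $H_n-\kappa\approx8.444$, and the simulated value reported by \citet{ortega2026} is $8.44$. The next result gives the sign of the comparison with DA in every market.

\begin{theorem}\label{thm:dominance}
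For all $n$ and $m$, all quotas and all priorities, there is a coupling of the outcomes of IA and DA such that, almost surely,
\[
T^{\IA}(k)\le T^{\DA}(k)\qquad\text{for all }k=1,\ldots,m+1.
\]
\end{theorem}

Thus $T^{\IA}$ is stochastically smaller than $T^{\DA}$. The same holds for $\sum_if(\rk_i)$ whenever $f$ is nondecreasing and concave, since such an $f$ is a constant plus a nonnegative combination of the functions $\min\{\cdot,k\}$. The coupling runs the mechanisms on different preference profiles, each with the uniform law.

For the one-to-one market, define the gap
\[
\Gamma_n(\triangleright)=\E[\ark^{\DA}]-\E[\ark^{\IA}].
\]

\begin{theorem}\label{thm:gap}
There is an absolute constant $c>0$ such that, for every $n\ge3$ and every priority profile,
\[
c\le\Gamma_n(\triangleright)<\kappa.
\]
Moreover, $\max_\triangleright\Gamma_n(\triangleright)\to\kappa$. If all schools have the same priority order, then $\Gamma_n\to\kappa-1$.
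\end{theorem}

The upper constant is therefore optimal. We do not determine the best lower constant, and our proof gives no numerical value for $c$. Knuth's conjecture would imply that $\min_\triangleright\Gamma_n(\triangleright)\to\kappa-1=0.3437\ldots$.

The next three sections prove the theorems in order.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Counting vacancies}

Let $M_k$ be the number of unmatched students at the start of round $k$, so that $T^{\IA}=\sum_kM_k$. There are also $M_k$ vacant schools. Each unmatched student has $N_k=n-k+1$ untried schools, which include all the vacant ones. Her next application is uniform over these schools and independent of the other applications in the round. Hence $(M_k,N_k)$ is a Markov chain whose law does not involve priorities.

Consider a round that starts in state $(M,N)$, where $1\le M\le N$, and reveal its applications one at a time. Let $U_i$ be the number of vacant schools that receive none of the first $i$ applications. Then $U_0=M$, and $M'=U_M$ is the next vacancy count. For $i<M$ we have $U_i\ge M-i\ge1$, and the next application lowers $U_i$ by one with conditional probability $U_i/N$. Writing $\nabla f(u)=f(u)-f(u-1)$, we obtain for every function $f$
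\begin{equation}\label{eq:drift}
\E[f(M)-f(M')]=\frac1N\sum_{i=0}^{M-1}\E[U_i\nabla f(U_i)].
\end{equation}
For $f(u)=H_u$, with $H_0=0$, the right-hand side is $M/N$. Summing over the rounds of the chain started at $(M,N)$ gives
\begin{equation}\label{eq:hazard}
\E_{M,N}\sum_k\frac{M_k}{N_k}=H_M.
\end{equation}

\subsection{The potential}

Set $b_0=\beta_0=0$ and, for $j\ge1$,
\begin{equation}\label{eq:b}
b_j=\frac{j+j^2b_{j-1}}{j^2+1},
\qquad
\beta_j=j\nabla b_j=1-\frac{b_j}{j}.
\end{equation}

\begin{lemma}\label{lem:potential}
The sequence $(\beta_j)$ is increasing and takes values in $[0,1)$. For $j\ge1$,
\[
H_j-\kappa<b_j\le H_j,
\qquad
b_j=H_j-\kappa+O\!\left(\frac{\log 2j}{j}\right).
\]
\end{lemma}

\begin{proof}
By induction, $0<b_j<j$ for $j\ge1$. Hence $0<\beta_j<1$ and $(b_j)$ is increasing. Substituting $b_{j-1}=b_j-\beta_j/j$ gives
\begin{equation}\label{eq:dbeta}
\nabla\beta_j=\frac{b_{j-1}}{j-1}-\frac{b_j}{j}=\frac{b_j-\beta_j}{j(j-1)}\qquad(j\ge2).
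\end{equation}
This is positive, because $b_2=4/5>3/5=\beta_2$ and $b_j\ge b_3=51/50$ for $j\ge3$.

For $k\ge1$ and $j\ge0$, let $g_k(j)=\binom{2j}{j+k}/\binom{2j}{j}$, which is zero for $k>j$. For $j\ge1$,
\[
j^2\nabla g_k(j)=k^2g_k(j),
\qquad
\sum_{k\ge1}2k\,g_k(j)=j.
\]
The first identity follows from $g_k(j-1)=(1-k^2/j^2)g_k(j)$. The second telescopes, since $2kg_k(j)=(j+k)g_k(j)-(j+k+1)g_{k+1}(j)$ and $(j+1)g_1(j)=j$. Therefore
\[
b_j=\sum_{k\ge1}\frac{2k}{k^2+1}\,g_k(j),
\qquad
H_j=\sum_{k\ge1}\frac2k\,g_k(j).
\]
Indeed, both sums vanish at $j=0$, and they satisfy the respective recurrences $j^2\nabla b_j+b_j=j$ and $j^2\nabla H_j=j$. Subtracting,
\[
H_j-b_j=\sum_{k\ge1}\frac{2g_k(j)}{k(k^2+1)}.
\]
For $k\le j$ we have $g_k(j)=\prod_{i=1}^k\bigl(1-k/(j+i)\bigr)$. Thus $0<1-g_k(j)\le\min\{1,k^2/j\}$ for every $k$. The remaining claims follow, the last by splitting the sum at $k=\sqrt j$.
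\end{proof}

\subsection{The lower bound}

Let $v(M,N)$ be the expected number of applications made from state $(M,N)$ onwards. Define
\[
\rho(M,N)=\sum_{i=0}^{M-1}\E[\beta_M-\beta_{U_i}].
\]

\begin{lemma}\label{lem:value}
For $0\le M\le N$,
\begin{equation}\label{eq:value}
v(M,N)=(N+1)b_M+\E_{M,N}\sum_k\rho(M_k,N_k).
\end{equation}
In particular, $(N+1)b_M\le v(M,N)\le(N+1)b_M+M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:drift} to $f(u)=b_u$. Since $b_M=M-M\beta_M$,
\[
(N+1)b_M-N\,\E[b_{M'}]=b_M+\sum_{i=0}^{M-1}\E[\beta_{U_i}]=M-\rho(M,N).
\]
Summing over rounds proves \eqref{eq:value}. Since $\beta$ is increasing, $0\le\rho(M,N)\le M\,\E[\beta_M-\beta_{M'}]$. The vacancy count never increases and $\beta_M<1$, so the expected sum in \eqref{eq:value} lies in $[0,M]$.
\end{proof}

Taking $M=N=n$ gives $\E[\ark^{\IA}]\ge b_n>H_n-\kappa$.

\subsection{The error term}

By Lemma~\ref{lem:potential}, $(n+1)b_n=n(H_n-\kappa)+O(\log n)$. It remains to prove that
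\begin{equation}\label{eq:error}
\E\sum_k\rho(M_k,N_k)=\tfrac14(\log n)^2+O(\log n).
\end{equation}
All implied constants in this subsection are absolute.

Fix a state $(M,N)$ and $i<M$. We have $\E[U_i]=M(1-1/N)^i\ge M/e$ and $\E[M-U_i]\le M^2/N$. Changing one application changes $U_i$ by at most one, so $\operatorname{Var}(U_i)\le M$ by the Efron--Stein inequality. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Prb(U_i<M/4)=O(1/M).
\end{equation}
Let $\eta(u)=u\nabla\beta_u$. By \eqref{eq:dbeta} and Lemma~\ref{lem:potential}, $\eta(u)=(\log u+O(1))/u$ for $u\ge1$, so $\eta$ is bounded. On the event $U_i\ge M/4$,
\[
\eta(U_i)=\frac{\log M}{M}+O\!\left(\frac1M+\frac{(M-U_i)\log M}{M^2}\right).
\]
With \eqref{eq:cheb}, this gives $\E[\eta(U_i)]=(\log M)/M+O\bigl(1/M+(\log M)/N\bigr)$. Since $\E[\beta_{U_i}-\beta_{U_{i+1}}]=\E[\eta(U_i)]/N$,
\begin{equation}\label{eq:rho}
\rho(M,N)=\frac1N\sum_{i=0}^{M-1}(M-1-i)\,\E[\eta(U_i)]
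=\frac{M\log M}{2N}+O\!\left(\frac MN+\frac{M^2\log M}{N^2}\right).
\end{equation}

We sum the three terms of \eqref{eq:rho} over rounds. For the first, take $f(u)=\sum_{j\le u}(\log j)/j$. By \eqref{eq:cheb}, the right-hand side of \eqref{eq:drift} is $(M/N)(\log M+O(1))$. Using \eqref{eq:hazard},
\[
\E\sum_k\frac{M_k\log M_k}{N_k}=f(n)+O(H_n)=\tfrac12(\log n)^2+O(\log n),
\]
where empty rounds contribute zero. The second term contributes $O(\log n)$, again by \eqref{eq:hazard}.

The third term vanishes when $M=1$. When $M\ge2$, the bounds $\E[M']\le Me^{-M/N}$ and $1-e^{-x}\ge(1-1/e)x$ for $0\le x\le1$ give
\[
\frac{M}{N+1}-\frac{\E[M']}{N}
\ge\frac MN\bigl(1-e^{-M/N}\bigr)-\frac{M}{N^2}
\ge\Bigl(\frac12-\frac1e\Bigr)\frac{M^2}{N^2}
\ge\frac{M^2}{8N^2}.
\]
When $M=1$, the left-hand side equals $1/(N^2(N+1))>0$. Telescoping yields
\[
\E\sum_{k:\,M_k\ge2}\frac{M_k^2}{N_k^2}\le8,
\]
so the third term also contributes $O(\log n)$. This proves \eqref{eq:error} and Theorem~\ref{thm:main}.

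\section{Proof of Theorem~\ref{thm:dominance}}
\label{sec:dominance}

\subsection{Application procedures}

We need the comparison for DA and, later, for two other procedures. We therefore isolate the features of DA that the proof uses.

An \emph{application procedure} repeatedly selects a student, on the basis of the applications seen so far, and has her apply to her best untried school. When it stops, each student is either assigned to the last school she applied to, or has applied to all $m$ schools and is unassigned. The assignment respects quotas. Acceptances may be revoked along the way, so DA is an application procedure for every priority profile.

\begin{proposition}\label{prop:coupling}
For every application procedure $A$, there is a coupling under which $T^{\IA}(k)\le T^A(k)$ for all $k\le m+1$, almost surely.
\end{proposition}

The \emph{level} of an application is the position of the school in the applicant's list. An application is \emph{successful} if it is the applicant's final assignment, and \emph{failed} otherwise. For $k\le m$, there are $T^A(k)$ applications of level at most $k$, and
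\begin{equation}\label{eq:failed}
T^A(k+1)=n+\#\{\text{failed applications of level at most }k\}.
\end{equation}

We record a run of IA by its \emph{transcript}. Let $M_k$ be the number of unmatched students, and $O_k$ the set of schools with an empty seat, after $k-1$ rounds. Row $k$ of the transcript has one entry for each of these $M_k$ students, taken in a fixed order. The entry is the school she applies to if that school is in $O_k$, and the symbol $*$ otherwise.

The first $k-1$ rows determine $M_k$ and $O_k$. No unmatched student has tried a school in $O_k$. Hence, if $M_k>0$, then $|O_k|\le m-k+1$, and the entries of row $k$ are conditionally independent with law $Q_{k,O_k}$, where
\[
Q_{k,O}(s)=\frac1{m-k+1}\quad(s\in O),
\qquad
Q_{k,O}(*)=1-\frac{|O|}{m-k+1}.
\]
A transcript $y=(y_{kj})$ therefore has probability
\begin{equation}\label{eq:transcript}
p(y)=\prod_{k=1}^m\prod_{j=1}^{M_k(y)}Q_{k,O_k(y)}(y_{kj}).
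\end{equation}
Call a full or partial transcript \emph{feasible} if it has positive probability under IA. Note that $T^{\IA}(k)=M_1+\cdots+M_k$ for $k\le m+1$.

\subsection{Building a transcript}

Run $A$. Suppose its $t$-th application has level $a$ and goes to school $X_t$. Given the past, each school has probability at most $1/(m-a+1)$ of being $X_t$.

For $a\le k\le m$ and a set $O$ with $|O|\le m-k+1$, define a variable $Y_t(k,O)$ as follows. If $X_t\in O$, set $Y_t(k,O)=X_t$. Otherwise, use a fresh independent random number attached to step $t$ to choose an element of $O\cup\{*\}$, with weight $Q_{k,O}(s)-\Prb(X_t=s\mid\text{past})$ on $s\in O$ and weight $Q_{k,O}(*)$ on $*$. These weights are nonnegative because $k\ge a$, and they add up to $\Prb(X_t\notin O\mid\text{past})$. Thus $Y_t(k,O)$ has law $Q_{k,O}$ given the past.

After $A$ has stopped, build a transcript row by row. Given the first $k-1$ rows, compute $M_k$ and $O_k$. Take the earliest $M_k$ applications of level at most $k$ that were not used in previous rows. Their values $Y_t(k,O_k)$, in chronological order, form row $k$. Almost surely, every partial transcript obtained in this way is feasible.

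There are enough applications to fill row $k$ provided that
\begin{equation}\label{eq:enough}
M_1+\cdots+M_k\le T^A(k).
\end{equation}
We prove \eqref{eq:enough} for all $k\le m+1$ by induction. Both sides equal $n$ when $k=1$. Suppose that $k\le m$ rows have been built, and let $J$ be the set of applications they use.

For each school $s$, the number of successful applications to $s$ in $J$ is at most the number of seats of $s$ that these $k$ rows fill. This is clear if the rows fill all $q_s$ seats. If they do not, then $s\in O_1\cap\cdots\cap O_k$. Every application to $s$ in $J$ then produced the entry $s$, and each such entry filled a seat.

Summing over schools, $J$ contains at most $n-M_{k+1}$ successful applications. It therefore contains at least $M_1+\cdots+M_{k+1}-n$ failed ones, all of level at most $k$. By \eqref{eq:failed}, inequality \eqref{eq:enough} holds for $k+1$.

\subsection{The law of the transcript}

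Let $Y$ be the transcript just built, and fix a feasible transcript $y$. Prepare an empty array with $M_k(y)$ slots in row $k$, and fill it while $A$ runs. An application of level $a$ takes the first empty slot in the smallest-numbered row $k\ge a$ that has one, and is discarded if there is no such row.

Under this rule, row $k$ receives the earliest applications of level at most $k$ that are not placed in previous rows. On the event $Y=y$, the rule therefore agrees with the construction above. On that event every slot $(k,j)$ is filled, and the application $t$ that fills it satisfies $Y_t(k,O_k(y))=y_{kj}$.

Since $y$ is fixed, the slot taken by application $t$ is determined before $X_t$ and its random number are drawn. Consider the product, over the slots filled so far, of the factors
\[
\frac{\mathbf 1\{Y_t(k,O_k(y))=y_{kj}\}}{Q_{k,O_k(y)}(y_{kj})}.
\]
This product is a nonnegative martingale with mean one, and there are at most $nm$ steps. On $Y=y$, its final value is $1/p(y)$ by \eqref{eq:transcript}. Hence $\Prb(Y=y)\le p(y)$.

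Both sides of this inequality sum to one over feasible transcripts, so equality holds for every $y$. We may thus draw a uniform preference profile for IA conditionally on its transcript being $Y$. Inequality \eqref{eq:enough} now proves Proposition~\ref{prop:coupling}, and with it Theorem~\ref{thm:dominance}.

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

\subsection{The upper bound}

Return to the one-to-one market. Under DA, let $U\ge1$ be the number of schools that have not yet received an application. An application of level $k$ reaches one of them with probability $U/(n-k+1)$, and so lowers $H_U$ by $1/(n-k+1)$ in expectation. DA stops exactly when $U=0$. Together with \eqref{eq:hazard}, this gives
\begin{equation}\label{eq:common}
\E\sum_i\sum_{k=1}^{\rk_i^A}\frac1{n-k+1}=H_n,
\qquad A\in\{\IA,\DA\}.
\end{equation}
In particular, we recover Wilson's bound $\E[\ark^{\DA}]\le H_n$. Theorem~\ref{thm:main} then gives $\Gamma_n(\triangleright)<\kappa$.

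\citet{knuth1976} proved that $\E[T^{\DA}]\ge nH_n-O((\log n)^4)$ when priorities are also independent and uniform. By Theorem~\ref{thm:main}, the average of $\Gamma_n$ over priority profiles tends to $\kappa$, and hence so does its maximum. With a common priority order, DA is serial dictatorship and $\E[T^{\DA}]=(n+1)H_n-n$ \citep{knuth1996}. In that case $\Gamma_n\to\kappa-1$.

\subsection{The gap is positive}

Let $n\ge3$. By Theorem~\ref{thm:dominance}, $\Gamma_n(\triangleright)>0$ will follow from
\begin{equation}\label{eq:strict}
\Prb(T^{\IA}\le n+2)>\Prb(T^{\DA}\le n+2).
\end{equation}
Let every student make her first application. The two mechanisms agree up to this point. If no school is vacant, both totals equal $n$. If three or more are vacant, both exceed $n+2$. If two are vacant, each total is at most $n+2$ exactly when the two rejected students' second choices are the two vacant schools.

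Suppose that one school is vacant. If it is the rejected student's second choice, both totals equal $n+1$. Otherwise, IA finishes on the following application with probability $1/(n-2)$. For DA this probability is $1/(n-2)$ if she is rejected again, but only $1/(n-1)$ if she displaces someone.

Such a displacement has positive probability if there are schools $s\ne s'$ and distinct students with $h\triangleright_s i\triangleright_{s'}j$. To see this, let $h$ and $i$ rank $s$ first, let $j$ rank $s'$ first, let $i$ rank $s'$ second, and give the remaining students distinct first choices elsewhere. To find $h,i,j$, fix $s\ne s'$ and label three students so that $1\triangleright_s2\triangleright_s3$. If student $3$ outranks one of the other two at $s'$, take $i=3$ and let $j$ be that student. Otherwise take $(h,i,j)=(1,2,3)$. This proves \eqref{eq:strict}.

\subsection{The gap does not vanish}

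There are finitely many priority profiles for each $n$. It therefore suffices to rule out a sequence of markets with $n\to\infty$ and $\Gamma=\Gamma_n(\triangleright_n)\to0$. Suppose such a sequence exists. Write $\sigma_A=H_n-\E[\ark^A]$ for the saving of mechanism $A$. Then $\sigma_{\DA}=\sigma_{\IA}-\Gamma$ is less than $\kappa$ and tends to $\kappa$. We will show that $\limsup\sigma_{\DA}\le1$, a contradiction.

We first record a bound that is also used in the Appendix.

\begin{lemma}\label{lem:survivors}
If all schools have quota $q$ and $n=mq$, then $\E[M_k]\le n/k$ under IA.
\end{lemma}

\begin{proof}
Reveal applications one at a time, and let each claim a seat at its school if an unclaimed one remains. When $B$ seats are unclaimed, they belong to at least $B/q$ schools, none of which the next applicant has tried. She thus claims a seat with probability at least $B/n$. Given $M_k=M$, the expectation of $M_{k+1}$ is therefore at most $M(1-1/n)^M\le M/(1+M/n)$. The last expression is increasing and concave in $M$, so the claim follows by Jensen's inequality and induction.
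\end{proof}

Fix the lists of all students other than $i$. Her \emph{menu} is the set of schools $s$ that DA gives her when she lists only $s$. DA is strategy-proof, also with incomplete lists \citep{df1981,roth1982}. Hence, whatever list she submits, she receives the first menu school on it, and is unassigned if there is none. Let $d_i\ge1$ be the size of her menu. The menu is independent of her own list, so given $d_i=d$,
\[
\Prb(\rk_i^{\DA}>r\mid d_i=d)=\pi_r(d):=\binom{n-r}{d}\Big/\binom nd,
\qquad
\E[\rk_i^{\DA}\mid d_i=d]=\frac{n+1}{d+1}.
\]
Define
\[
\nu_d=\sum_i\Prb(d_i=d),\qquad
\nu_{\le K}=\sum_{d\le K}\nu_d,\qquad
R_A(r)=\E\sum_i(\rk_i^A-r)_+.
\]
Let $w_r=1/((n-r)(n-r+1))$. Since $1/(n-k+1)=1/n+\sum_{r=1}^{k-1}w_r$, identity \eqref{eq:common} becomes
\begin{equation}\label{eq:saving}
\sigma_A=\sum_{r=1}^{n-1}w_rR_A(r).
\end{equation}
For DA we have $R_{\DA}(r)=\sum_d\nu_d\binom{n-r+1}{d+1}/\binom nd$, and so
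\begin{equation}\label{eq:monotone}
w_rR_{\DA}(r)=\sum_d\frac{\nu_d}{d(d+1)}\binom{n-r-1}{d-1}\Big/\binom nd.
\end{equation}
Summing over $r$ and then summing by parts,
\begin{equation}\label{eq:menus}
\sigma_{\DA}\le\sum_d\frac{\nu_d}{d(d+1)}
=\sum_{K\ge1}\frac{2\nu_{\le K}}{K(K+1)(K+2)}.
\end{equation}
Finally, Theorem~\ref{thm:dominance} gives, for $0\le r\le n$,
\begin{equation}\label{eq:Delta}
\Delta_r:=\E[T^{\DA}(r)]-\E[T^{\IA}(r)]=n\Gamma-R_{\DA}(r)+R_{\IA}(r)\ge0.
\end{equation}

\paragraph{Step 1: a uniform bound on small menus.}
Fix $K\ge1$ and put $r=\lfloor n/(4K)\rfloor$. By \eqref{eq:hazard}, Lemma~\ref{lem:survivors} and the concave bound $H_j\le\log(2j+1)$,
\[
R_{\IA}(r)\le n\,\E[H_{M_{r+1}}]\le n\log(8K+1).
\]
Given $d_i\le K$, the expectation of $\rk_i^{\DA}-r$ is at least $n/(4K)$. Hence $R_{\DA}(r)\ge n\nu_{\le K}/(4K)$. By \eqref{eq:Delta} and $\Gamma<\kappa$,
\begin{equation}\label{eq:dominated}
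\nu_{\le K}\le4K\bigl(\kappa+\log(8K+1)\bigr).
\end{equation}

\paragraph{Step 2: capped rank sums are close.}
For $1\le p<n$ we have $\sum_{r=1}^pw_r=1/(n-p)-1/n$. Equations \eqref{eq:saving} and \eqref{eq:Delta} therefore give
\[
\sum_{r=1}^pw_r\Delta_r
=\frac{n\Gamma}{n-p}+\sum_{r=p+1}^{n-1}w_r\bigl(R_{\DA}(r)-R_{\IA}(r)\bigr)
\le\frac{n\Gamma}{n-p}+\frac{n-p}{n}\,\kappa.
\]
The inequality holds because the terms \eqref{eq:monotone} are nonincreasing in $r$ and sum to less than $\kappa$. Take $p=\lfloor(1-\delta)n\rfloor$, let $n\to\infty$, and then let $\delta\to0$. Since $\Delta_r\ge0$ and $w_r\ge n^{-2}$, we obtain $\sum_{r\le n/2}\Delta_r=o(n^2)$. Thus, for every fixed $\varepsilon\in(0,1/4)$, there are integers $r=r_n\in[\varepsilon n,2\varepsilon n]$ with $\Delta_r=o(n)$.

\paragraph{Step 3: truncating the lists.}
Fix $K$ and $\varepsilon$, and take $r$ from Step~2. Run DA with every list cut after $r$ entries. This becomes an application procedure if the unassigned students then apply, unsuccessfully, to all their remaining schools.

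Let $d_i'$ be the size of $i$'s menu when the other lists are cut. Then $d_i'\ge d_i$. Indeed, if $i$ lists only $s$, the run with cut lists is an initial part of a run with full lists, so a rejection in the former also occurs in the latter.

Put $\psi(d)=\sum_{j=0}^{r-1}\pi_j(d)$, which is nonincreasing in $d$. The expectation of $T(r)$ is $\sum_i\E[\psi(d_i)]$ under DA and $\sum_i\E[\psi(d_i')]$ under truncated DA. Applying Proposition~\ref{prop:coupling} to truncated DA gives
\[
\sum_i\E[\psi(d_i)-\psi(d_i')]\le\Delta_r=o(n).
\]
On the other hand, $\psi(K)-\psi(K+1)\ge n\int_0^\varepsilon x(1-x)^K\,dx-o(n)$. It follows that
\begin{equation}\label{eq:stable}
\sum_i\Prb(d_i\le K<d_i')\longrightarrow0.
\end{equation}

If $i$ is unassigned under truncated DA, she could obtain any vacant school by appending it to her list. So $d_i'$ is at least the number of vacant schools, which equals the number of unassigned students. Consequently, at most $K$ students are unassigned and have $d_i'\le K$. Given $d_i'\le K$, student $i$ is unassigned with probability at least $\pi_r(K)\ge(1-2\varepsilon)^K-o(1)$. Hence
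\[
\sum_i\Prb(d_i'\le K)\le K(1-2\varepsilon)^{-K}+o(1).
\]
Adding \eqref{eq:stable} and letting $\varepsilon\to0$ shows that $\limsup_n\nu_{\le K}\le K$ for every $K$.

By \eqref{eq:dominated}, the terms of the last series in \eqref{eq:menus} are dominated by a summable sequence. The reverse Fatou lemma yields
\[
\limsup\sigma_{\DA}\le\sum_{K\ge1}\frac{2}{(K+1)(K+2)}=1<\kappa.
\]
This contradiction completes the proof of Theorem~\ref{thm:gap}.

\section{Extensions}
\label{sec:extensions}

\subsection{IA with skips}

Under $\IA^{\mathrm{skip}}$, each unmatched student passes over schools that were full at the start of the round and applies to her best vacant one. \citet{ortega2026} shows that its expected average rank is asymptotic to $\log n$. Our results locate it within a bounded interval.

\begin{corollary}
In the one-to-one market, for every $n$ and every priority profile,
\[
H_n-\kappa<\E[\ark^{\IA^{\mathrm{skip}}}]\le H_n.
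\]
\end{corollary}

\begin{proof}
Count every skipped school as a failed application. This makes $\IA^{\mathrm{skip}}$ an application procedure, so Proposition~\ref{prop:coupling} and Theorem~\ref{thm:main} give the lower bound. In a round with $M$ students and $M$ vacancies, each student stops at the first vacant school she meets. Before every application, therefore, some school has not yet received one. The argument for \eqref{eq:common} applies and gives the upper bound.
\end{proof}

\subsection{Many-to-one matching}

Theorem~\ref{thm:dominance} already gives the sign of the gap for arbitrary quotas. For a common quota we can also bound its size, whether the market has many small schools or a few large ones.

\begin{theorem}\label{thm:quotas}
Consider $m$ schools of quota $q$ and $n=mq$ students. The following statements hold uniformly over priority profiles.
\begin{enumerate}
\item[(a)] For fixed $q$, as $m\to\infty$,
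\[
\E[\ark^{\IA}]=\frac{\log m+(q-1)\log\log m+\gamma-\log((q-1)!)-\kappa}{q}+o(1),
\]
and $0\le\E[\ark^{\DA}]-\E[\ark^{\IA}]\le\kappa/q+o(1)$.
\item[(b)] For every $m$ and every $q\ge4$,
\[
0\le\E[\ark^{\DA}]-\E[\ark^{\IA}]\le\frac{4+eH_q}{\sqrt q}.
\]
\end{enumerate}
Consequently, $\E[\ark^{\IA}]/\E[\ark^{\DA}]\to1$ whenever $mq\to\infty$.
\end{theorem}

The constant $\kappa$ reappears in (a) because, with high probability, the last few empty seats belong to different schools. The final phase of IA is then the same as in a one-to-one market. The proof is in Appendix~\ref{app:quotas}.

\section{Conclusion}

With uniform preferences and truthful reports, IA's expected average rank is never worse than DA's. In one-to-one markets its advantage persists as the market grows, whatever the priorities, but is always below $1.344$ ranks. In balanced markets with equal quotas, the advantage disappears as schools become large. What remains undetermined is the smallest limiting advantage in one-to-one markets. We have shown that it is positive and at most $\kappa-1$, and Knuth's conjecture would make it exactly $\kappa-1$.

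\appendix

\section{Proof for many-to-one markets}
\label{app:quotas}

As in Lemma~\ref{lem:survivors}, applications are revealed one at a time, and the first $q$ applications to a school claim its seats. Call a school \emph{short} if it has an unclaimed seat.

\subsection{A common clock}

Generate each student's list by drawing schools uniformly with replacement and ignoring those she has already tried. Draws are made one at a time, as the mechanism needs them, and each takes an independent exponential time of mean $1/m$. The draws of the different schools then form independent Poisson processes of rate one. The number of draws needed for an application is independent of the schools applied to. Given all preference orders, an application of level $k$ therefore takes expected time $1/N_k$, where now $N_k=m-k+1$.

Under IA and DA, an active student has never tried a short school, so every draw of a short school claims a seat. The times at which the schools stop being short are thus independent Gamma variables with shape $q$ and rate one. Let $\tau$ be their maximum. Both mechanisms make their last application at time $\tau$. For IA this holds because a round has as many applications as it has empty seats.

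By \citet{ns1960}, with the constant found by \citet{er1961}, the expected number of uniform draws needed to see each of $m$ coupons $q$ times is, for fixed $q$,
\begin{equation}\label{eq:dixie}
m\,\E[\tau]=m\bigl(\log m+(q-1)\log\log m+\gamma-\log((q-1)!)+o(1)\bigr).
\end{equation}
Define IA's saving by
\begin{equation}\label{eq:Lambda}
\Lambda=\E[\tau]-\frac{\E[T^{\IA}]}{m}=\sum_{k=1}^m\E[M_k]\Bigl(\frac1{N_k}-\frac1m\Bigr).
\end{equation}
Since $\E[T^{\DA}]\le m\,\E[\tau]$, Theorem~\ref{thm:dominance} gives
\begin{equation}\label{eq:quota-gap}
0\le\E[\ark^{\DA}]-\E[\ark^{\IA}]\le\Lambda/q.
\end{equation}
The term $k=1$ in \eqref{eq:Lambda} is zero. By Lemma~\ref{lem:survivors},
\begin{equation}\label{eq:early}
\E[M_k]\Bigl(\frac1{N_k}-\frac1m\Bigr)\le\frac{mq}{k}\cdot\frac{k-1}{mN_k}\le\frac{2q}{m}
\qquad\text{whenever }k-1\le m/2.
\end{equation}

\subsection{Fixed quotas}

By \eqref{eq:dixie}--\eqref{eq:quota-gap}, part (a) follows once we show that $\Lambda\to\kappa$.

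Fix $J\ge1$. Let $D_J$ be the event that, whenever at most $J$ seats are unclaimed, they belong to distinct schools. We claim that $\Prb(D_J)\to1$. This is trivial for $q=1$. For $q\ge2$, consider the time $\log m+(q-\frac32)\log\log m$. The expected number of schools with at most $q-2$ draws by then is $O((\log m)^{-1/2})$. The number with exactly $q-1$ draws is binomial with mean of order $(\log m)^{1/2}$. With probability tending to one, more than $J$ seats are unclaimed at that time, all at distinct schools. This implies $D_J$.

For the lower bound on $\Lambda$, place $n-J$ students by serial dictatorship, and then run IA for the other $J$ students on the remaining seats. This is an application procedure $A$, and the clock construction applies to it without change. An application of level $k$ contributes $1/N_k-1/m\ge0$ to $\E[\tau]-\E[T^A]/m$. On $D_J$, the second phase is the chain of Section~\ref{sec:main} started at $(J,m)$. By Proposition~\ref{prop:coupling}, \eqref{eq:hazard} and Lemma~\ref{lem:value},
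\[
\Lambda\ge\E[\tau]-\frac{\E[T^A]}{m}
\ge\Prb(D_J)\Bigl(H_J-\frac{v(J,m)}{m}\Bigr)\longrightarrow H_J-b_J.
\]
Letting $J\to\infty$ gives $\liminf\Lambda\ge\kappa$.

For the upper bound, fix $\varepsilon\in(0,1/2)$ and put $r=\lfloor\varepsilon m\rfloor$. By \eqref{eq:early}, the first $r$ rounds contribute at most $2q\varepsilon$ to $\Lambda$. Let $M=M_{r+1}$, so that $\E[M]\le q/\varepsilon$. Let $G$ be the event that the $M$ remaining seats belong to distinct schools. On $G$, equation \eqref{eq:hazard} and Lemmas~\ref{lem:potential} and~\ref{lem:value} show that the conditional contribution of the later rounds is
\[
H_M-\frac{v(M,m-r)}{m}\le H_M-(1-\varepsilon)b_M\le\kappa+\varepsilon H_M.
\]
On $G^c$ it is at most $qH_M$. Indeed, when $B\ge1$ seats are unclaimed, at least $B/q$ schools are short, so an application of level $k$ lowers $H_B$ by at least $1/(qN_k)$ in expectation. Since $H_j/j$ is decreasing,
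\[
\E[H_M\mathbf 1_{G^c}]\le H_J\,\Prb(D_J^c)+\frac{H_J}{J}\cdot\frac q\varepsilon
\]
for every $J$. The left-hand side therefore tends to zero. Using $\E[H_M]\le\log(2q/\varepsilon+1)$, we conclude that
\[
\limsup\Lambda\le2q\varepsilon+\kappa+\varepsilon\log(2q/\varepsilon+1).
\]
Letting $\varepsilon\to0$ proves (a).

\subsection{Large quotas}

Let $q\ge4$ and $r=\lfloor m/\sqrt q\rfloor+1$. By \eqref{eq:early}, the first $r$ rounds contribute at most $2q(r-1)/m\le2\sqrt q$ to $\Lambda$. The later rounds contribute at most their expected duration, which we split into two parts.

First consider the applications made after round $r$ while more than $q$ schools are short. Such an application, if of level $k$, claims a seat with probability at least $q/N_k$. Their total expected duration is therefore at most $\E[M_{r+1}]/q\le m/(r+1)\le\sqrt q$.

Next consider the remaining applications after round $r$. Let $\theta$ be the first time at which at most $q$ schools are short, and let $\theta_1$ be the time at which round one ends. These applications last at most
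\[
\bigl(\tau-\max\{\theta,\theta_1\}\bigr)_+\le|\theta_1-q|+\bigl(\tau-\max\{\theta,q\}\bigr)_+.
\]
Round one consists of exactly $mq$ draws, so $\theta_1$ has mean $q$ and variance $q/m$. Hence $\E|\theta_1-q|\le\sqrt q$.

The Gamma law of shape $q$ has an increasing hazard rate. From time $q$ onwards, this rate is at least the density at $q$, which is $e^{-q}q^q/q!\ge1/(e\sqrt q)$. Now $\max\{\theta,q\}$ is a stopping time for the process that records only which schools are short, and at most $q$ schools are short at that time. Afterwards, while $j$ schools are short, their number falls at rate at least $j/(e\sqrt q)$. Thus $\E(\tau-\max\{\theta,q\})_+\le e\sqrt q\,H_q$.

Adding these bounds gives $\Lambda\le(4+eH_q)\sqrt q$, and \eqref{eq:quota-gap} proves (b).

Finally, every sequence with $mq\to\infty$ has a subsequence along which either $q$ is constant and $m\to\infty$, or $q\to\infty$. In the first case, the ratio of expected average ranks tends to one by (a). In the second, it does so by (b), because average ranks are at least one. This completes the proof of Theorem~\ref{thm:quotas}.

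\end{document}
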